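\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\M}{\overline{M}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\W}{\mathsf W}
\newcommand{\G}{\mathsf G}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{On equivariant exceptional collections on Hassett spaces}
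\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hassett space of genus zero, with arbitrary weights and over an arbitrary field, has a full exceptional collection which is equivariant for the permutations preserving the weights. This covers all GIT quotients of $(\PP^1)^n$ by $\mathrm{PGL}_2$ without strictly semistable points. It also extends the theorem of Castravet and Tevelev on $\M_{0,n}$ to every characteristic. As a consequence, all twisted forms of $\M_{0,n}$ with $n\geq5$ have full exceptional collections whose endomorphism algebras are separable field extensions. The proof rests on a semiorthogonal decomposition which describes the effect of adding any number of light points at once.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection reduces many questions about a variety to linear algebra. If a finite group of symmetries permutes the collection, one learns considerably more. The Grothendieck group is then a permutation lattice, and the collection descends to the twisted forms of the variety \cite{BDM1}. Such collections are hard to find, because the usual constructions proceed by birational modifications which break the symmetry.

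Moduli spaces of pointed rational curves show the difficulty well. The surface $\M_{0,5}$ is the blowup of $\PP^2$ at four points. The resulting collection is permuted by $S_4$ but not by $S_5$. A collection permuted by $S_5$ does exist, and it looks quite different: it consists of $\O$, the line bundles of the five conic fibrations, and a bundle of rank $2$. Manin and Orlov conjectured that $\M_{0,n}$ has such a collection for every $n$, and Castravet and Tevelev proved this over $\mathbb C$ \cite{CT2}.

The space $\M_{0,n}$ is one member of a large family. Let $N$ be a set of $n$ elements and let $a=(a_i)_{i\in N}$ satisfy $0<a_i\leq1$ and $\sum a_i>2$. Hassett \cite{Has} constructed a smooth projective moduli space $\M_a$ of nodal rational curves on which marked points may coincide as long as their total weight is at most $1$. The stabilizer $\Gamma_a\subset S_N$ of the vector $a$ acts on $\M_a$. The general form of the problem is the following.

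\begin{question}\label{quest:main}
Does every Hassett space $\M_a$ have a full $\Gamma_a$-equivariant exceptional collection?
\end{question}

The question comes from the work of Castravet and Tevelev; to our recollection, early versions of \cite{CT2} conjecture a positive answer. Over $\mathbb C$, they answered it for the Losev--Manin spaces \cite{CT1}, for the spaces $\M_{p,q}$ with $p$ heavy and $q$ light points \cite{CT3,CT2}, and for further Hassett spaces, including $\M_{0,n}$, which they reduce to these by equivariant blowups \cite{CT2}. Blowups alone cannot reach all weights, since every GIT quotient $(\PP^1)^N/\!\!/\mathrm{PGL}_2$ without strictly semistable points is a Hassett space admitting no further reduction. Ballard, Favero and Katzarkov \cite[\S6]{BFK} constructed full exceptional collections on many of these quotients, without regard to symmetry.

We answer Question~\ref{quest:main} for all weights and in all characteristics.

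\begin{thm}\label{thm:intro}
Let $k$ be a field. The following $k$-varieties have full exceptional collections which are equivariant for the permutations preserving the weights:
\begin{itemize}
\item all nonempty GIT quotients $(\PP^1)^N/\!\!/\mathrm{PGL}_2$ without strictly semistable points (Proposition~\ref{prop:small}),
\item all Hassett spaces $\M_a$ (Theorem~\ref{thm:hassett}).
\end{itemize}
In particular, $K_0(\M_a)$ is a permutation $\Gamma_a$-lattice.
\end{thm}

The proof lowers all weights by a common amount. This preserves the symmetry, and it moves the polarization directly away from the anticanonical one, so that each wall removes exceptional objects. The use of such a monotone path goes back to \cite{Kaw,BFK}. There are two obstacles. First, a symmetric path may lie inside a wall, and then every quotient along it is singular. We therefore work with a category $\W_a$ of complexes on the semistable stack, cut out by bounds on weights in the spirit of the noncommutative resolutions of \cite{SVdB}. Second, the path ends when a whole orbit of points reaches weight zero, and these points must be forgotten simultaneously. The next result does this. It involves the categories $\W_a=\W_a(0)\subset\W_a(1)\subset\cdots$ obtained by relaxing the bounds (Definition~\ref{def:W}).

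\begin{thm}[Theorem~\ref{thm:light}]
Let $a'$ be a weight vector for which every subset of half the total weight contains exactly half of the points. Let $a$ be obtained from $a'$ by adding a set $Q$ of points of the same sufficiently small weight, and put $r=\lfloor|Q|/2\rfloor$. Then $\W_a$ has a semiorthogonal decomposition with one component for each subset $E\subset Q$. This component is equivalent to $\W_{a'}(r-|E|)$ if $|E|\leq r$, and to $\W_{a'}(|E|-r-1)$ otherwise.
\end{thm}

The shape of this decomposition is taken from earlier work. If $a'$ is empty, one obtains the vector bundles $F_{l,E}$ of \cite{CT2}. If $a'$ is constant, one obtains analogues of the torsion sheaves of \cite{CT2} and of the line bundles of \cite{CT3,BDM2}. The idea of proving fullness by lowering a ``score'' with Koszul complexes is also due to Castravet and Tevelev. What is new is that, on the stack, these cases become a single statement which can be iterated. We do not use the results of \cite{CT2,CT3} on $\M_{p,q}$, so we also obtain a short proof of the theorem on $\M_{0,n}$.

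Theorem~\ref{thm:intro} has an arithmetic consequence, by way of the Galois descent theorem of Ballard, Duncan and McFaddin \cite{BDM1}. An extension to non-closed fields was anticipated in the introduction of \cite{CT2}.

\begin{cor}[Corollary~\ref{cor:forms}]
Let $X$ be the twist of $\M_a$ by a homomorphism $\operatorname{Gal}(k^s/k)\to\Gamma_a$, or any $k^s/k$-form of $\M_{0,n}$ with $n\geq5$. Then $X$ has a full exceptional collection whose endomorphism algebras are finite separable field extensions of $k$.
\end{cor}

\subsection*{Organization}
Section~\ref{sect:windows} fixes our conventions on equivariant collections and proves the facts about windows that we need, in a form valid in any characteristic. In Section~\ref{sect:points}, we construct equivariant collections in the categories $\W_a$. In Section~\ref{sect:hassett}, we pass to Hassett spaces, first for total weight close to $2$ and then in general. We finish with twisted forms.

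\subsection*{Notation}
The base field $k$ is arbitrary, and $k^s$ is a separable closure. We write $\Db(X)$ for the bounded derived category of coherent sheaves on a scheme or stack $X$. All functors, including the fibre at a point, are derived. In a semiorthogonal decomposition $\langle\mathsf A_1,\dots,\mathsf A_s\rangle$ there are no morphisms from right to left. For $I\subset N$ we put $I^c=N\setminus I$ and $a(I)=\sum_{i\in I}a_i$. An inequality involving a set of integers is meant to hold for each of its elements.

\section{Equivariant collections and windows}\label{sect:windows}

This section contains the general tools. We first recall equivariant collections and their behavior under blowups. We then describe how the derived category of a stack of points on the line changes when a diagonal is removed (Proposition~\ref{prop:window}).

\subsection{Equivariant collections}

Until Section~\ref{sect:forms}, an object $F$ of a $k$-linear triangulated category is called \emph{exceptional} if $\RHom(F,F)=k$. A sequence of exceptional objects is an \emph{exceptional collection} if it is semiorthogonal, and it is \emph{full} if it generates the category.

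\begin{defn}
Let a finite group $\Gamma$ act on a scheme or stack $X$. An exceptional collection in $\Db(X)$ is \emph{$\Gamma$-stable} if $\Gamma$ permutes the isomorphism classes of its members. It is \emph{$\Gamma$-equivariant} if, in addition, each member $F$ is linearized for its stabilizer $\Gamma_F$. This means that there are isomorphisms $\gamma^*F\simeq F$, for $\gamma\in\Gamma_F$, which satisfy the cocycle condition.
\end{defn}

\begin{rem}\label{rem:equiv}
A fully faithful functor commuting with $\Gamma$ preserves and reflects both properties. All collections below are obtained, by such functors and their inverses, from families of objects which are indexed by a $\Gamma$-set and carry an evident compatible action of $\Gamma$. They are therefore equivariant.
\end{rem}

The next lemma is stated over $\mathbb C$ in the reference. Its proof consists of repeated applications of Orlov's blowup formula \cite{Orl}, which holds over any field.

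\begin{lem}[{\cite[\S2]{CT1}}]\label{lem:blowup}
Let $\Gamma$ act on a smooth projective variety $X$, permuting smooth transversal subvarieties $Y_1,\dots,Y_r$ of the same codimension $c$. For $J\subset\{1,\dots,r\}$, let $Y_J=\bigcap_{j\in J}Y_j$, with $Y_\emptyset=X$, and let $\Gamma_J$ be the stabilizer of $J$. If each nonempty $Y_J$ has a full $\Gamma_J$-equivariant exceptional collection, then the iterated blowup of $X$ along the $Y_j$ has a full $\Gamma$-equivariant exceptional collection.
\end{lem}

Explicitly, let $D_j$ be the exceptional divisors. One pulls back the collection on $Y_J$ to $\bigcap_{j\in J}D_j$, twists by $\O(\sum_{j\in J}n_jD_j)$ with $1\leq n_j\leq c-1$, and pushes forward.

\subsection{Windows for points on the line}

The results of this subsection are instances of the theory of windows \cite{Tel,Seg,HL,BFK}. That theory is usually stated in characteristic zero, so we include proofs.

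Let $G=\mathrm{SL}_2$ act on $\PP^1$ and on $\O(1)$. Let $T\simeq\mathbb G_m$ be the diagonal torus. We label its fixed points so that the fibre of $\O(1)$ has weight $1$ at $0$ and weight $-1$ at $\infty$. The coordinate function $x$ at $0$ then has weight $-2$, and $y=1/x$ has weight $2$. Let $B=T\ltimes U$ be the stabilizer of $0$.

For a finite set $N$, possibly empty, put
\[
\cZ_N=[(\PP^1)^N/G].
\]
Its open substacks are smooth, so bounded coherent complexes on them are perfect. Every such complex extends from an open substack to any larger one. For $E\subset N$ we write $\O(E)=\bigotimes_{i\in E}\O_i(1)$.

For $I\subset N$, let $z_I$ be the configuration with the points of $I$ at $0$ and the others at $\infty$. If $F$ is a complex on an open substack containing $z_I$, let $\wt_I(F)\subset\Z$ be the set of weights of $T$ on the fibre $F|_{z_I}$. The Weyl group exchanges $z_I$ and $z_{I^c}$, so
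\begin{equation}\label{eq:weyl}
\wt_{I^c}(F)=-\wt_I(F).
\end{equation}

Let $\Delta_I\subset\cZ_{N\sqcup\{*\}}$ be the locus where all points of $I$ coincide with the extra point $*$, and let $\rho_I:\Delta_I\to\cZ_N$ be the projection. If $I\neq\emptyset$, then $\rho_I$ identifies $\Delta_I$ with the closed substack where the points of $I$ coincide. If $I=\emptyset$, then $\rho_I$ is a $\PP^1$-bundle. Placing $*$ at $0$ gives $\Delta_I=[(\PP^1)^{I^c}/B]$. We put
\[
S_I=[(\PP^1\setminus0)^{I^c}/B]\subset\Delta_I,\qquad K^I_w=\rho_{I*}\O_*(w),\qquad\eta_I=2(|I|-1),
\]
and we use the same symbol $K^I_w$ for restrictions to open substacks. For $I\neq\emptyset$, the normal bundle of $\Delta_I$ has rank $|I|-1$ and weight $2$ at $z_I$. Hence
\begin{equation}\label{eq:wtK}
\wt_I(K^I_w)=\{w,w-2,\dots,w-\eta_I\},
\end{equation}
and the largest and smallest weights have multiplicity one. For every $I$ we have $\rho_I^!=\rho_I^*\otimes\omega[1-|I|]$, where $\omega$ is a line bundle of weight $\eta_I$ at $z_I$.

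\begin{lem}\label{lem:basic}
Let $H\in\Db(S_I)$ have weights $\geq0$ at $z_I$. Then restriction identifies $\RG(S_I,H)$ with the weight zero part of $H|_{z_I}$.
\end{lem}

\begin{proof}
The group $U$ acts simply transitively on $\PP^1\setminus0$. If $I\neq N$, we use it to place one point of $I^c$ at $\infty$. This gives $S_I=[\mathbb A^{|I^c|-1}/T]$, with coordinates of weight $2$. Represent $H$ by a minimal complex of graded free modules. Its generators form a basis of $H|_{z_I}$, and the claim follows by taking invariants.

If $I=N$, then $S_I$ is the classifying stack of $B$. By d\'evissage we may assume that $H$ is a character of weight $\geq0$. Its cohomology is the $T$-invariant part of the normalized cochain complex of $U$. Since $k[U]\simeq k[y]$, the terms of positive degree in this complex have positive weights.
\end{proof}

\begin{defn}
Let $\cV\subset\cZ_N$ be open. A subset $I\subset N$ is \emph{isolated} in $\cV$ if $\rho_I^{-1}(\cV)=S_I$.
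\end{defn}

Every point of $S_I$ specializes to $z_I$. Thus a nonempty $I$ is isolated exactly when $z_I\in\cV$ and no configuration in $\cV$ has a further point coinciding with all the points of $I$. In that case $S_I$ is closed in $\cV$. The empty set is isolated in $\cZ_\emptyset$.

\begin{lem}\label{lem:homs}
Let $I$ be isolated in $\cV$ and let $F,F'\in\Db(\cV)$.
\begin{enumerate}
\item If $\wt_I(F)\leq w$, then $\RHom(F,K^I_w)$ is dual to the weight $w$ part of $F|_{z_I}$.
\item If $\wt_I(F)\geq w-\eta_I$, then $\RHom(K^I_w,F)$ is a shift of the weight $w-\eta_I$ part of $F|_{z_I}$.
\item If $I\neq\emptyset$ and $\wt_I(F)-\wt_I(F')<\eta_I$, then restriction to $\cV\setminus S_I$ induces an isomorphism on $\RHom(F,F')$.
\end{enumerate}
\end{lem}

\begin{proof}
By adjunction,
\[
\RHom(F,K^I_w)=\RG(S_I,\rho_I^*F^\vee(w)),\qquad
\RHom(K^I_w,F)=\RG(S_I,\rho_I^!F(-w)).
\]
So (1) and (2) follow from Lemma~\ref{lem:basic}. For (3), let $\mathcal N$ be the normal bundle of $S_I$. The local cohomology of $F^\vee\otimes F'$ along $S_I$ has an exhaustive increasing filtration with graded pieces
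\[
(F^\vee\otimes F')|_{S_I}\otimes\det\mathcal N\otimes(\operatorname{Sym}^j\mathcal N^\vee)^\vee\,[1-|I|],\qquad j\geq0.
\]
These have positive weights, so they have no cohomology by Lemma~\ref{lem:basic}.
\end{proof}

\begin{prop}\label{prop:window}
Let $I\neq\emptyset$ be isolated in $\cV$. Let $\G[p,q]\subset\Db(\cV)$ be the full subcategory of objects $F$ with $p\leq\wt_I(F)\leq q$.
\begin{enumerate}
\item If $q\geq p+\eta_I$, then $K^I_q$ is exceptional and $\G[p,q]=\langle K^I_q,\G[p,q-1]\rangle$.
\item Restriction is an equivalence $\G[p,p+\eta_I-1]\simeq\Db(\cV\setminus S_I)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:wtK}, the object $K=K^I_q$ lies in $\G[p,q]$. By Lemma~\ref{lem:homs}(1), it is exceptional and its left orthogonal in $\G[p,q]$ is $\G[p,q-1]$. For $F\in\G[p,q]$, the fibre of the coevaluation $F\to\RHom(F,K)^\vee\otimes K$ lies in this orthogonal.

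(2) The functor is fully faithful by Lemma~\ref{lem:homs}(3). Given an object on $\cV\setminus S_I$, choose an extension $F$ to $\cV$. Repeated use of the coevaluations in (1) makes $\wt_I(F)\leq p+\eta_I-1$ without changing $F$ away from $S_I$. Suppose that the smallest weight $v$ of $F$ is less than $p$, and put $K=K^I_{v+\eta_I}$. By Lemma~\ref{lem:homs}(2) and \eqref{eq:wtK}, the cone of $\RHom(K,F)\otimes K\to F$ lies in $\G[v+1,p+\eta_I-1]$. We repeat this until $v\geq p$.
\end{proof}

\begin{rem}\label{rem:several}
The modifications in this proof are supported on $S_I$. Hence the proposition applies simultaneously to several isolated subsets whose strata are disjoint. It also remains true if we impose further bounds on the weights at points $z_J$ outside these strata.
\end{rem}

\section{Weighted points on the line}\label{sect:points}

We now introduce the categories $\W_a$. We describe how they change across a wall and when light points are added. Together these two steps give equivariant collections for all generic weights (Theorem~\ref{thm:W}).

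\subsection{The categories $\W_a(s)$}

Let $a\in\mathbb R_{>0}^N$. A subset $I\subset N$ is \emph{heavy} if $a(I)>a(I^c)$ and \emph{balanced} if $a(I)=a(I^c)$. The stack of semistable configurations is
\[
\cU_a=\cZ_N\setminus\bigcup_{I\text{ heavy}}\Delta_I.
\]
It contains $z_I$ exactly when $I$ is balanced. A set which strictly contains a balanced set is heavy, so balanced sets are isolated in $\cU_a$. We allow $\cU_a$ to be empty.

\begin{defn}\label{def:W}
The vector $a$ is \emph{regular} if every balanced subset has exactly $m=|N|/2$ elements. For regular $a$ and an integer $s\geq0$, let $\W_a(s)\subset\Db(\cU_a)$ be the full subcategory of objects $F$ such that
\[
\wt_I(F)\leq m-1+s\quad\text{for all balanced }I.
\]
We write $\W_a=\W_a(0)$. For balanced $I$ and $u\in\Z$, we put $L^I_u=K^I_{m-1+u}$.
\end{defn}

By \eqref{eq:weyl}, the condition is equivalent to $|\wt_I(F)|\leq m-1+s$ for all balanced $I$. The union of the $\W_a(s)$ is $\Db(\cU_a)$. If there are no balanced sets, then $\W_a=\Db(\cU_a)$.

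\begin{ex}\label{ex:empty}
Let $N=\emptyset$. Then $\cU_a=BG$, the empty set is balanced, and $\W_a=0$. We have $L^\emptyset_u=\RG(\PP^1,\O(u-1))$. Thus $L^\emptyset_0=0$, and for $s\geq1$ the weights of $L^\emptyset_{\pm s}$ are $s-1,s-3,\dots,1-s$, each with multiplicity one.
\end{ex}

\begin{lem}\label{lem:filtration}
Let $a$ be regular and let $s\geq1$. Let $I$ range over the balanced sets.
\begin{enumerate}
\item For every $u\in\Z$, we have $L^I_u\in\W_a(|u|)$.
\item The $L^I_s$ are exceptional and mutually orthogonal, and $\W_a(s)=\langle\{L^I_s\}_I,\W_a(s-1)\rangle$.
\item The triangulated category $\W_a(s)$ is also generated by $\W_a(s-1)$ and the $L^I_{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $N\neq\emptyset$. By \eqref{eq:wtK}, the weights of $L^I_u$ at $z_I$ run from $u-(m-1)$ to $u+(m-1)$. Its weights at $z_{I^c}$ are the negatives of these, and its fibre at $z_J$ vanishes for every other balanced $J$. This gives (1). It also shows that the weight $m-1+s$ occurs in $L^J_s|_{z_I}$ once if $J=I$, and not at all otherwise. The same holds for the weight $-(m-1+s)$ in $L^J_{-s}|_{z_I}$. For $N=\emptyset$, these facts are contained in Example~\ref{ex:empty}.

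For $F\in\W_a(s)$, Lemma~\ref{lem:homs}(1) says that $\RHom(F,L^I_s)$ is dual to the weight $m-1+s$ part of $F|_{z_I}$. Hence the $L^I_s$ are exceptional and mutually orthogonal, and their left orthogonal in $\W_a(s)$ is $\W_a(s-1)$. The coevaluation map gives (2). In the same way, Lemma~\ref{lem:homs}(2) shows that the $L^I_{-s}$ are exceptional and mutually orthogonal, with right orthogonal $\W_a(s-1)$. The evaluation map gives (3).
\end{proof}

\subsection{Crossing a wall}

For $t\in\mathbb R$, we write $b+t$ for the vector $(b_i+t)_{i\in N}$. It has the same stabilizer as $b$.

\begin{prop}\label{prop:wall}
Let $b\in\mathbb R^N_{>0}$ and let $\varepsilon>0$ be sufficiently small. Then $b\pm\varepsilon$ are regular. If $\W_{b-\varepsilon}$ has a full $\Gamma_b$-equivariant exceptional collection, then so does $\W_{b+\varepsilon}$.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:ray}
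(b+t)(I)-(b+t)(I^c)=b(I)-b(I^c)+t\,(|I|-|I^c|).
\end{equation}
So the balanced sets for $b\pm\varepsilon$ are the $b$-balanced sets $J$ with $|J|=|J^c|$, and both vectors are regular. Let $\mathcal I$ be the set of $b$-balanced $I$ with $|I|<|I^c|$. Then
\[
\cU_{b-\varepsilon}=\cU_b\setminus\bigcup_{I\in\mathcal I}S_I,\qquad
\cU_{b+\varepsilon}=\cU_b\setminus\bigcup_{I\in\mathcal I}S_{I^c}.
\]
The strata of two distinct $b$-balanced sets meet only if the sets are disjoint, and hence complementary. Therefore both unions are disjoint. Neither contains $z_J$ for a set $J$ as above.

Let $\G_-$ and $\G_+$ be the subcategories of $\Db(\cU_b)$ defined by $\wt_J(F)\leq|J|-1$ for all such $J$, together with
\[
0\leq\wt_I(F)<\eta_I\quad\text{for }\G_-,\qquad
0\leq\wt_I(F)<\eta_{I^c}\quad\text{for }\G_+,
\]
for all $I\in\mathcal I$. By \eqref{eq:weyl}, the last condition says that $-\eta_{I^c}<\wt_{I^c}(F)\leq0$. Thus Proposition~\ref{prop:window}(2) and Remark~\ref{rem:several} show that restriction gives equivalences $\G_\pm\simeq\W_{b\pm\varepsilon}$. They commute with $\Gamma_b$. Since $\eta_I<\eta_{I^c}$, Proposition~\ref{prop:window}(1) gives
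\[
\G_+=\big\langle\{K^I_w\}_{I\in\mathcal I,\ \eta_I\leq w<\eta_{I^c}},\ \G_-\big\rangle,
\]
where the $K^I_w$ are ordered by decreasing $w$. They form an equivariant exceptional collection.
\end{proof}

\subsection{Adding light points}

Let $a'$ be a regular vector on a set $N'$, possibly empty, and put $m'=|N'|/2$. Let $N=N'\sqcup Q$, where $q=|Q|\geq1$, and put $r=\lfloor q/2\rfloor$. Let $a$ be a vector on $N$ whose heavy sets are the sets $I'\sqcup J$, with $I'\subset N'$ and $J\subset Q$, such that
\begin{equation}\label{eq:light}
I'\text{ is heavy for }a',\qquad\text{or}\qquad I'\text{ is balanced for }a'\text{ and }|J|>q/2.
\end{equation}
For example, one may extend $a'$ by giving each point of $Q$ the same sufficiently small weight. The balanced sets for $a$ are the $I'\sqcup J$ with $I'$ balanced and $|J|=q/2$, so $a$ is regular.

Let $\pi:\cZ_N\to\cZ_{N'}$ be the projection. For $E\subset Q$ with $e=|E|$, put
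\[
s_E=\begin{cases}r-e&\text{if }e\leq r,\\ e-r-1&\text{if }e>r.\end{cases}
\]

\begin{thm}\label{thm:light}
The functor $F\mapsto(\O(E)\otimes\pi^*F)|_{\cU_a}$ is fully faithful on $\W_{a'}(s_E)$. There is a semiorthogonal decomposition
\[
\W_a=\big\langle\,\O(E)\otimes\pi^*\W_{a'}(s_E)\,\big\rangle_{E\subset Q},
\]
in which the subsets are ordered by increasing cardinality.
\end{thm}

\begin{proof}
Let $\mathcal P=\pi^{-1}(\cU_{a'})$, an iterated $\PP^1$-bundle over $\cU_{a'}$ which contains $\cU_a$. By the projective bundle formula, the functors $\O(E)\otimes\pi^*$ embed $\Db(\cU_{a'})$ in $\Db(\mathcal P)$, and their images generate. There are no morphisms from the image for $E$ to the image for $E'$ unless $E\subset E'$.

\smallskip
\emph{Step 1: weights.} Let $I=I'\sqcup J$ with $I'$ balanced and $j=|J|\geq q/2$. The weight of $\O(E)$ at $z_I$ is $c=|E\cap J|-|E\setminus J|$. It satisfies
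\[
|c|\leq e,\qquad e-2(q-j)\leq c\leq2j-e.
\]
Let $F\in\O(E)\otimes\pi^*\W_{a'}(s_E)$. Its weights at $z_I$ differ from $c$ by at most $m'-1+s_E$. Using the first bound on $c$ when $e\leq r$ and the second when $e>r$, we get
\begin{align}
-(m'-1)-r&\leq\wt_I(F)\leq m'-1+r&&\text{if }e\leq r,\label{eq:b1}\\
-(m'-1)+r+1-2(q-j)&\leq\wt_I(F)\leq m'-2+2j-r&&\text{if }e>r.\label{eq:b2}
\end{align}
If $j=q/2$, both upper bounds are at most $m'+r-1=|I|-1$. Hence $F|_{\cU_a}$ lies in $\W_a$.

If $j>q/2$, then $j\geq r+1$ and $q-j\leq r$. So both ranges lie in the interval
\begin{equation}\label{eq:interval}
[\,-(m'-1)-r,\ m'-2+2j-r\,].
\end{equation}
This interval does not depend on $E$, and its endpoints differ by $2(m'+j)-3=\eta_I-1$.

\smallskip
\emph{Step 2: morphisms.} For $r\leq j\leq q$, let $\cV_j\subset\mathcal P$ be the complement of the $\Delta_{I'\sqcup J}$ with $I'$ balanced and $|J|>j$. Then $\cV_q=\mathcal P$ and $\cV_r=\cU_a$. Let $j>r$, and let $I=I'\sqcup J$ with $I'$ balanced and $|J|=j$. We have $z_I\in\cV_j$ because $q-j\leq j$. In $\cV_j$, no further point of $Q$ can coincide with the points of $I$. Neither can a further point of $N'$, since $I'$ is balanced. So $I$ is isolated in $\cV_j$. For fixed $j$ these strata $S_I$ are disjoint, because any two of the sets $J$ meet. Their complement in $\cV_j$ is $\cV_{j-1}$.

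By \eqref{eq:interval} and Lemma~\ref{lem:homs}(3), restriction from $\cV_j$ to $\cV_{j-1}$ preserves $\RHom$ between any two of the objects in Step~1. This proves full faithfulness and semiorthogonality.

\smallskip
\emph{Step 3: a reduction.} Let $\mathsf A\subset\W_a$ be the triangulated subcategory generated by the components. Let $\mathsf K\subset\Db(\cU_a)$ be generated by the $L^I_u$ with $I$ balanced for $a$ and $u\geq1$. Let $\mathsf T$ be the triangulated subcategory generated by $\mathsf A$ and $\mathsf K$. By Lemma~\ref{lem:filtration}(2), we have $\RHom(\W_a,\mathsf K)=0$. So every $F\in\mathsf T$ sits in a triangle $A\to F\to K$ with $A\in\mathsf A$ and $K\in\mathsf K$. If $F\in\W_a$, then $K\in\W_a\cap\mathsf K=0$. It therefore suffices to show that $\mathsf T=\Db(\cU_a)$.

For $s\geq0$ and $E\subset Q$, let $\mathsf C(s,E)$ be the class of restrictions to $\cU_a$ of objects of $\O(E)\otimes\pi^*\W_{a'}(s)$. Every object on $\cU_a$ extends to $\mathcal P$, so these classes generate $\Db(\cU_a)$. We must show that each lies in $\mathsf T$.

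\smallskip
\emph{Step 4: Koszul relations.} Fix a balanced $I'\subset N'$, disjoint subsets $J,E_0\subset Q$, and $u\in\Z$. Inside $\cZ_{N\sqcup\{*\}}$, the substack $\Delta_{I'\sqcup J}\subset\Delta_{I'}$ is the zero locus of a regular section of $\bigoplus_{i\in J}\O_*(1)\otimes\O_i(1)$. Twist the Koszul resolution by $\O_*(m'-1+u+|J|)\otimes\O(E_0\sqcup J)$ and push it forward to $\cZ_N$. We find that
\begin{equation}\label{eq:total}
\O(E_0)\otimes K^{I'\sqcup J}_{m'-1+u+2|J|}
\end{equation}
is an iterated extension of shifts of the objects
\begin{equation}\label{eq:terms}
\O(E_0\sqcup J_1)\otimes\pi^*L^{I'}_{u+|J_1|},\qquad J_1\subset J,
\end{equation}
each of which occurs once. If $|J|=r+1$, then \eqref{eq:total} vanishes on $\cU_a$.

\smallskip
\emph{Step 5: induction.} The \emph{score} of a pair $(s,E)$ is $\sigma=s+\min(e,q-e)$. We have $s\leq s_E$ if and only if
\begin{equation}\label{eq:region}
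\sigma<q/2,\qquad\text{or}\qquad\sigma=q/2\text{ and }e\leq q/2.
\end{equation}
In that case $\mathsf C(s,E)\subset\mathsf A$. We treat the remaining pairs by lexicographic induction on $(\sigma,s)$.

Let $s>s_E$. Then $s\geq1$, and $\mathsf C(s-1,E)\subset\mathsf T$ by induction. By Lemma~\ref{lem:filtration}, it suffices to show that $\mathsf T$ contains $\O(E)\otimes\pi^*L^{I'}_s$ for all balanced $I'$, or that it contains $\O(E)\otimes\pi^*L^{I'}_{-s}$ for all balanced $I'$.

Suppose first that $e\geq q/2$, so that $\sigma=s+q-e\geq q/2$. Choose $J\subset E$ with $|J|=\min(e,r+1)$, and take $E_0=E\setminus J$ and $u=s-|J|$. If $|J|=r+1$, then \eqref{eq:total} is zero. Otherwise $J=E$ has $q/2$ elements, and \eqref{eq:total} is $L^{I'\sqcup J}_s\in\mathsf K$. The term $J_1=J$ of \eqref{eq:terms} is $\O(E)\otimes\pi^*L^{I'}_s$. By Lemma~\ref{lem:filtration}(1), every other term lies in some $\mathsf C(|s-i|,E')$ with $i\geq1$ and $|E'|=e-i$.
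\begin{itemize}
\item If $i\leq s$, this pair has score at most $(s-i)+(q-e+i)=\sigma$, and $s-i<s$. So induction applies.
\item If $i>s$, then $(i-s)+|E'|=q-\sigma\leq q/2$. So the pair satisfies \eqref{eq:region}.
\end{itemize}
Hence $\O(E)\otimes\pi^*L^{I'}_s\in\mathsf T$.

Suppose next that $e<q/2$, so that $\sigma=s+e>q/2$. Choose $J\subset Q\setminus E$ with $|J|=r+1$, and take $E_0=E$ and $u=-s$. Then \eqref{eq:total} is zero, and the term $J_1=\emptyset$ of \eqref{eq:terms} is $\O(E)\otimes\pi^*L^{I'}_{-s}$. Every other term lies in some $\mathsf C(|s-i|,E')$ with $i\geq1$ and $|E'|=e+i$.
\begin{itemize}
\item If $i\leq s$, this pair has score at most $(s-i)+(e+i)=\sigma$, and $s-i<s$. So induction applies.
\item If $i>s$, it has score at most $(i-s)+(q-e-i)=q-\sigma<q/2$. So it satisfies \eqref{eq:region}.
\end{itemize}
Hence $\O(E)\otimes\pi^*L^{I'}_{-s}\in\mathsf T$, which completes the induction.
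\end{proof}

\begin{ex}
Take $N'=\emptyset$ and $q=2r+1$, and let $V=H^0(\PP^1,\O(1))$. Theorem~\ref{thm:light} and Lemma~\ref{lem:filtration} show that the bundles $\operatorname{Sym}^lV\otimes\O(E)$ with $l+\min(e,q-e)\leq r-1$ form a full exceptional collection on $\cU_a$. Those with $l+e$ even descend to the GIT quotient. Over $\mathbb C$, this is the collection of \cite[Theorem~1.2]{CT2}.
\end{ex}

\subsection{Generic weights}

\begin{defn}
A vector $a\in\mathbb R^N_{>0}$ is \emph{generic} if its distinct values are linearly independent over $\mathbb Q$.
\end{defn}

A generic vector may have repeated entries, so $\Gamma_a$ can be any product of symmetric groups. A balanced set must contain exactly half of each $\Gamma_a$-orbit. In particular, generic vectors are regular.

\begin{thm}\label{thm:W}
If $a$ is generic, then $\W_a$ has a full $\Gamma_a$-equivariant exceptional collection.
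\end{thm}

\begin{proof}
We use induction on $|N|$. If $N=\emptyset$, then $\W_a=0$. Otherwise let $\mu$ be the smallest value of $a$, let $Q$ be the set on which it is attained, and let $a'$ be the restriction of $a-\mu$ to $N'=N\setminus Q$. Then $a'$ is generic and $\Gamma_a=\Gamma_{a'}\times S_Q$. By induction and Lemma~\ref{lem:filtration}(2), every $\W_{a'}(s)$ has a full $\Gamma_{a'}$-equivariant exceptional collection.

Let $t$ be slightly less than $\mu$. Since $a'$ is regular, \eqref{eq:ray} shows that the heavy sets of $a-t$ are those in \eqref{eq:light}. The integer $s_E$ depends only on $|E|$, so Theorem~\ref{thm:light} gives a full $\Gamma_a$-equivariant exceptional collection in $\W_{a-t}$.

Now let $t$ decrease to $0$. By \eqref{eq:ray}, there are only finitely many $t$ for which $a-t$ is not regular, and $t=0$ is not one of them. Between these values, $\W_{a-t}$ is constant. At each of them we apply Proposition~\ref{prop:wall}.
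\end{proof}

\section{Hassett spaces and their forms}\label{sect:hassett}

We deduce Theorem~\ref{thm:intro} from Theorem~\ref{thm:W} and then apply Galois descent.

Let $a\in(0,1]^N$ with $a(N)>2$. A nodal curve $C$ of genus zero with smooth points $(p_i)_{i\in N}$ is \emph{$a$-stable} if coinciding points have total weight at most $1$ and $K_C+\sum a_ip_i$ is ample. Such curves have a fine moduli space $\M_a$ which is smooth and projective over $\Z$, with connected fibres of dimension $n-3$ \cite[Theorem~2.1]{Has}. We work with its base change to $k$.

Stability depends only on the family of subsets of weight at most $1$. This family does not change when the weights are lowered slightly. We may therefore allow real weights, and we may make $a$ generic without changing $\M_a$ or $\Gamma_a$.

\subsection{Small total weight}

In this subsection, $a$ is generic with all $a_i<1$, and we assume that
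\begin{equation}\label{eq:small}
a(I)\leq1\iff a(I)<a(I^c).
\end{equation}
This holds after rescaling a vector so that its total weight is slightly more than $2$. An $a$-stable curve is then either a GIT-stable configuration on $\PP^1$, or has two components carrying complementary balanced sets $I$ and $I^c$. The curves of the second kind form disjoint divisors $\delta$, one for each pair $\{I,I^c\}$.

The center $\mu_2\subset G$ acts trivially on $(\PP^1)^N$ and is diagonalizable. So $\W_a$ is the orthogonal sum of an even part $\W_a^{\mathrm{ev}}$ and an odd part. Each exceptional object lies in one of them. Hence the even members of the collection in Theorem~\ref{thm:W} form a full equivariant collection in $\W_a^{\mathrm{ev}}$. The stable locus of $\cU_a$ is a $\mu_2$-gerbe over the complement of the divisors $\delta$. If there are no balanced sets, it follows that $\W_a^{\mathrm{ev}}\simeq\Db(\M_a)$.

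Suppose from now on that balanced sets exist. Then $m=n/2\geq2$, and we put $d=m-2$. The space $\M_a$ is the Kirwan resolution of the GIT quotient (compare \cite[\S8]{Has} and \cite{KM}). We need the following explicit form of this fact.

For balanced $I$, let $\cU_I\subset\cU_a$ be the open substack where no point of $I$ meets a point of $I^c$. Place one point of $I$ at $0$ and one point of $I^c$ at $\infty$. Use coordinates $x_i$ for the other points of $I$ and $y_j$ for the other points of $I^c$. Then
\[
\cU_I=\big[\{\theta\neq0\}\subset\mathbb A^{d+1}\times\mathbb A^{d+1}\,\big/\,T\big],\qquad\theta=\prod_{i,j}(1-x_iy_j).
\]
Here $\Delta_I=\{x=0\}$ and $\Delta_{I^c}=\{y=0\}$, and the complement of these two loci is stable. The $\cU_I$ and the stable locus cover $\cU_a$. Let $f:\mathcal Y\to\cU_a$ be the blowup of the transversal substacks $\Delta_I$, for all balanced $I$. Let $M_I\subset\M_a$ be the open set where no point of $I$ meets a point of $I^c$ and where the node, if there is one, separates $I$ from $I^c$.

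\begin{lem}\label{lem:chart}
The variety $M_I$ is isomorphic to the open set $\{\theta\neq0\}$ in the total space of $\O(-1,-1)$ over $\PP^d\times\PP^d$, with $\delta$ as the zero section. The gerbe map on the stable locus extends to a $\Gamma_a$-equivariant morphism $g:\mathcal Y\to\M_a$. We have $g^{-1}(M_I)=f^{-1}(\cU_I)$, and over $M_I$ the morphism $g$ is given by taking $T$-invariants.
\end{lem}

\begin{proof}
The blowup of $\mathbb A^{d+1}\times\mathbb A^{d+1}$ is the total space of $\O(-1,0)\oplus\O(0,-1)$. Locally we write $x=s\xi$ and $y=t\zeta$, where $\xi$ and $\zeta$ are nonzero vectors, and $s$ and $t$ have weights $-2$ and $2$. Its quotient by $T$ is the total space of $\O(-1,-1)$, with fibre coordinate $\tau=st$.

Over $\{\theta\neq0\}$, consider the curve of bidegree $(1,1)$ in $\PP^1\times\PP^1$ with affine equation $\tau XY=1$. Mark the points $X=0$ and $X=\xi_i$ by $I$, and the points $Y=0$ and $Y=\zeta_j$ by $I^c$. For $\tau\neq0$, this is the original configuration in the coordinate $X=x/s$. For $\tau=0$, we obtain each curve of $\delta$ exactly once. So we have a birational morphism to $M_I$ which is bijective on geometric points. Since $M_I$ is smooth, it is an isomorphism by Zariski's main theorem.

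Distinct charts overlap only in the stable locus, where these maps agree with the gerbe map. They therefore glue to $g$, which is equivariant because it is so on a dense open substack.
\end{proof}

The bundles $\O(1,0)$ and $\O(0,1)$ on $\delta$ are the cotangent lines to the two branches at the node, so they are compatible with the action of $\Gamma_a$. Put $h=\lfloor d/2\rfloor$ and $\ell=d-h$. For $0\leq i\leq d$ and $j\in\Z$, define
\[
\ell_i=\begin{cases}\ell&\text{if }i\leq h,\\h&\text{if }i>h,\end{cases}\qquad
A_{i,j}=\begin{cases}\O(j-i,-i)&\text{if }j\geq0,\\\O(-i,|j|-i)&\text{if }j\leq0.\end{cases}
\]
Exchanging the two factors sends $A_{i,j}$ to $A_{i,-j}$. These line bundles are the ones in Rennemo's Lefschetz decomposition of the symmetric square of a projective space \cite{Ren}.

\begin{lem}\label{lem:lefschetz}
On $\PP^d\times\PP^d$ the following hold.
\begin{enumerate}
\item If $1\leq i\leq d$, $|j|\leq\ell$ and $|j'|\leq\ell_i$, then $\RHom(A_{0,j},A_{i,j'})=0$.
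\item If $j\neq j'$ and $|j'|\leq|j|\leq\ell$, then $\RHom(A_{0,j},A_{0,j'})=0$.
\item The $A_{i,j}$ with $0\leq i\leq d$ and $|j|\leq\ell_i$ generate the derived category.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $\O(\alpha,\beta)$ is acyclic if $\alpha$ or $\beta$ lies in $[-d,-1]$.

(1) If $jj'\geq0$, one coordinate of the difference is $-i$. Otherwise we may assume that $j>0>j'$, and the difference is $(-i-j,|j'|-i)$. If $|j'|<i$, the second coordinate lies in $[-d,-1]$. If $i\leq|j'|\leq\ell_i$, then $i\leq h$. So $i+j\leq d$, and the first coordinate lies in $[-d,-1]$.

(2) We may assume that $j>0$. The first coordinate of the difference lies in $[-\ell,-1]$.

(3) We use that any $d+1$ consecutive line bundles generate $\Db(\PP^d)$. For $0\leq i\leq h$, our set contains $\O(\alpha,-i)$ for $-i-h\leq\alpha\leq-i+\ell$. So it generates $\O(\alpha,-i)$ for all $\alpha$, and by symmetry also $\O(-i,\alpha)$. For $h<i\leq d$, our set contains $\O(\alpha,-i)$ for $-d\leq\alpha\leq h-i$, and $h-i\geq-h-1$. The bundles $\O(\alpha,-i)$ with $-h\leq\alpha\leq0$ have just been generated. Thus we obtain all $\O(\alpha,\beta)$ with $-d\leq\alpha,\beta\leq0$.
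\end{proof}

The next argument follows Kuznetsov's construction of categorical resolutions from Lefschetz decompositions \cite{Kuz}. A decomposition of the same kind, with a different set of twists, is used in \cite{CT3,CT2}.

\begin{lem}\label{lem:kirwan}
The functor $\Phi=g_*f^*$ is fully faithful on $\W_a^{\mathrm{ev}}$, and
\[
\Db(\M_a)=\langle\mathsf B,\Phi(\W_a^{\mathrm{ev}})\rangle.
\]
Here $\mathsf B$ is generated by a $\Gamma_a$-equivariant exceptional collection. It consists of the pushforwards from all the divisors $\delta$ of the $A_{i,j}$ with $1\leq i\leq d$ and $|j|\leq\ell_i$.
\end{lem}

\begin{proof}
Let $\iota$ be the inclusion of a divisor $\delta$. Its normal bundle is $\O(-1,-1)$. So for $1\leq i\leq i'\leq d$, the complex $\RHom(\iota_*A_{i,j},\iota_*A_{i',j'})$ is an extension of
\[
\RHom_\delta(A_{0,j},A_{i'-i,j'})\quad\text{and}\quad\RHom_\delta(A_{0,j},A_{i'-i+1,j'})[-1].
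\]
The sequence $\ell_i$ is nonincreasing and $i'-i+1\leq i'$. By Lemma~\ref{lem:lefschetz}(1), the second term vanishes, and so does the first if $i<i'$. By Lemma~\ref{lem:lefschetz}(2), the sheaves form an exceptional collection when ordered by decreasing $i$ and then by increasing $|j|$. It is equivariant because the range of $j$ is symmetric.

The functor $\Phi$ has the left adjoint $\Psi=f_*(\omega_f\otimes g^*-)$, which takes values in even objects. Both functors commute with restriction to the charts and with inverting a $T$-invariant function. On even objects over the stable locus, they are mutually inverse.

Fix a chart, and use the symbol $A_{i,j}$ also for the pullback to $M_I$. Let $\O\{2j\}$ be the trivial line bundle on $\cU_I$ with weight $2j$. Let $D_x=\{s=0\}$ and $D_y=\{t=0\}$, so that $\omega_f=\O(dD_x+dD_y)$. For $j\geq0$, the invariant sections of $f^*\O\{2j\}$ are generated by $s^j$. Hence $\Phi\O\{2j\}=A_{0,j}$, and the map $g^*A_{0,j}\to f^*\O\{2j\}$ is the inclusion of $f^*\O\{2j\}(-jD_x)$. The case $j\leq0$ is symmetric. We have $f_*\O(\alpha D_x+\beta D_y)=\O$ for $0\leq\alpha,\beta\leq d$, and $\ell\leq d$. So for $|j|\leq\ell$, the counit
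\[
\Psi A_{0,j}=\Psi\Phi\O\{2j\}\to\O\{2j\}
\]
is an isomorphism. It follows that the unit is an isomorphism on $A_{0,j}$.

Let $F\in\W_a^{\mathrm{ev}}$. Its weights at $z_I$ are even and of absolute value at most $d+1$, so they have the form $2j$ with $|j|\leq\ell$. Take a minimal graded free resolution at the origin. After inverting an invariant function which does not vanish there, $F$ becomes a bounded complex of sums of these $\O\{2j\}$. The resulting open substacks and the stable locus still cover $\cU_a$. Thus $\Psi\Phi F\to F$ is an isomorphism, and $\Phi$ is fully faithful on $\W^{\mathrm{ev}}_a$. Moreover, near $\delta$ the object $\Phi F$ is a bounded complex of sums of the $A_{0,j}$ with $|j|\leq\ell$. So $\RHom(\Phi F,\mathsf B)=0$ by Lemma~\ref{lem:lefschetz}(1).

It remains to show that every $H\in\Db(\M_a)$ with $\RHom(H,\mathsf B)=0$ lies in $\Phi(\W_a^{\mathrm{ev}})$. Let $\mathsf B_\delta\subset\Db(M_I)$ be generated by the members of our collection supported on $\delta$. On $M_I$ there are exact sequences
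\[
0\to A_{i-1,j}\to A_{i,j}\to\iota_*A_{i,j}\to0.
\]
So $\mathsf B_\delta$ and the $A_{0,j}$ with $|j|\leq\ell$ generate the pullbacks of all the bundles in Lemma~\ref{lem:lefschetz}(3). Since $M_I\to\PP^d\times\PP^d$ is affine, they generate $\Db(M_I)$ as a thick subcategory. The category $\mathsf B_\delta$ is generated by an exceptional collection with proper support, so there is a projection onto its left orthogonal. This projection kills $\mathsf B_\delta$ and fixes both the $A_{0,j}$ and $H|_{M_I}$. Hence $H|_{M_I}$ lies in the thick subcategory generated by the $A_{0,j}$ with $|j|\leq\ell$. It follows that $\Psi H\in\W^{\mathrm{ev}}_a$ and that $H\to\Phi\Psi H$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:small}
If $a$ is generic, has all $a_i<1$, and satisfies \eqref{eq:small}, then $\M_a$ has a full $\Gamma_a$-equivariant exceptional collection. So does every nonempty GIT quotient $(\PP^1)^N/\!\!/\mathrm{PGL}_2$ without strictly semistable points, for the stabilizer of its polarization.
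\end{prop}

\begin{proof}
The first claim follows from Theorem~\ref{thm:W}, together with Lemma~\ref{lem:kirwan} if there are balanced sets. For the second, the polarization has no balanced sets. We can therefore perturb it to a generic vector $a$ with the same heavy sets and the same stabilizer. The derived category of the quotient is then $\W_a^{\mathrm{ev}}$.
\end{proof}

\subsection{Arbitrary weights}

The passage to larger weights follows Bergstr\"om and Minabe \cite{BM} and Castravet and Tevelev \cite{CT1,CT2}. We recall the underlying geometry in order to see that it does not depend on the characteristic.

\begin{lem}\label{lem:reduction}
Let $b\in(0,1)^N$ with $b(N)>2$. For each $I$ with $b(I)=1$, let $Y_I\subset\M_b$ be the locus where the points of $I$ coincide. The $Y_I$ are smooth of codimension $|I|-1$ and transversal. Their nonempty intersections are Hassett spaces with fewer markings. For small $\varepsilon>0$, their iterated blowup is $\Gamma_b$-equivariantly isomorphic to $\M_{(1+\varepsilon)b}$.
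\end{lem}

\begin{proof}
Distinct loci $Y_{I_1},\dots,Y_{I_r}$ can meet only if the sets $I_\nu$ are disjoint. In that case, their scheme-theoretic intersection represents the moduli problem in which each $I_\nu$ is replaced by one point of weight $1$. It is therefore smooth of codimension $\sum(|I_\nu|-1)$. This proves the first two claims.

Let $\widetilde M$ be the iterated blowup. Near a point of $Y_I$, choose a relative \'etale coordinate $x$ on the universal curve which vanishes along one section in $I$. The functions $x(p_i)$, for $i\in I$, generate the ideal of $Y_I$. On $\widetilde M$ they become $s\xi_i$, where $s$ defines the exceptional divisor and the $\xi_i$ have no common zero. Blowing up the ideal $(x,s)$ on the pulled back curve inserts a new component, on which the points of $I$ have coordinates $\xi_i$. Doing this for all $I$ gives a family of $(1+\varepsilon)b$-stable curves, and so a birational equivariant morphism $\widetilde M\to\M_{(1+\varepsilon)b}$.

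Each $(1+\varepsilon)b$-stable curve arises from a unique $b$-stable curve by replacing every coinciding set $I$ of weight $1$ with such a component. The possible components form a $\PP^{|I|-2}$ with homogeneous coordinates $\xi_i$. So the morphism is bijective on geometric points. It is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{thm}\label{thm:hassett}
Over any field, every Hassett space $\M_a$ has a full $\Gamma_a$-equivariant exceptional collection.
\end{thm}

\begin{proof}
We use induction on $n$. After lowering the weights slightly, we may assume that $a$ is generic and that no subset has weight exactly $1$. Put $c_0=2/a(N)$ and consider the spaces $\M_{ca}$ for $c_0<c\leq1$. For rational $c$ close to $c_0$, the vector $ca$ is generic and satisfies \eqref{eq:small}. So Proposition~\ref{prop:small} applies.

As $c$ increases, the space changes only at the finitely many values $c<1$ for which $ca(I)=1$ for some $I$. Since $a$ is generic, the sets $I$ belonging to one such value all have the same cardinality. By Lemma~\ref{lem:reduction}, the change is an iterated blowup as in Lemma~\ref{lem:blowup}. Each nonempty intersection of centers is a Hassett space with fewer markings, and its stabilizer acts on it through permutations which preserve the weights. By induction it has a full equivariant exceptional collection. Lemma~\ref{lem:blowup} thus carries the conclusion across each wall, up to $c=1$.
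\end{proof}

\begin{rem}
The theorem applies equally to the group of all permutations which preserve the family $\{I\mid a(I)\leq1\}$. Indeed, averaging $a$ over this group does not change the family. We do not claim that our collections are strong, or that they consist of sheaves.
\end{rem}

\begin{ex}
Let $k=\mathbb C$, and let $N$ consist of three pairs with generic weights $a_1>a_2>a_3$ close to $1/3$ and satisfying \eqref{eq:small}. Then $\M_a$ is a resolution of the Segre cubic in which four nodes are blown up and six have small resolutions. Its Euler characteristic is $22$.

We count the even and odd objects produced by the proof of Theorem~\ref{thm:W}. The heaviest pair gives $(1,0)$. Adding the second pair gives $(2,4)$, and adding the third gives $(16,12)$. There is one wall, at which the heaviest pair is balanced, and it contributes $(2,2)$. Finally, Lemma~\ref{lem:kirwan} adds the sheaf $\O_\delta(-1,-1)$ for each of the four divisors. This gives $18+4=22$ objects.
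\end{ex}

\subsection{Twisted forms}\label{sect:forms}

We now call an object exceptional if it has no self-extensions of nonzero degree and its endomorphism algebra is a division algebra. We use the following descent theorem.

\begin{thm}[{\cite[\S2]{BDM1}}]\label{thm:descent}
Let $X$ be a smooth projective $k$-variety and let $L/k$ be a finite Galois extension with group $H$. If $X_L$ has a full $H$-stable exceptional collection, then $X$ has a full exceptional collection with one member for each $H$-orbit. The pushforward to $X$ of any object in an orbit is a direct sum of copies of the corresponding member.
\end{thm}

\begin{cor}\label{cor:forms}
Let $X$ be the twist of $\M_a$ by a continuous homomorphism $\operatorname{Gal}(k^s/k)\to\Gamma_a$, or let $X$ be a $k$-variety which becomes isomorphic to $\M_{0,n}$ over $k^s$, where $n\geq5$. Then $X$ has a full exceptional collection whose endomorphism algebras are finite separable field extensions $k_1,\dots,k_r$ of $k$. In particular, $K_*(X)\simeq\bigoplus_iK_*(k_i)$.
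\end{cor}

\begin{proof}
For $n\geq5$ we have $\operatorname{Aut}(\M_{0,n})=S_n$ over any field \cite{FM}. So the second case is contained in the first.

Let $L$ be the fixed field of the kernel of the homomorphism, and view $H=\operatorname{Gal}(L/k)$ as a subgroup of $\Gamma_a$. Then $X_L=\M_a\times\operatorname{Spec}L$, with the diagonal action of $H$. The collection of Theorem~\ref{thm:hassett} is defined over $k$ and is $\Gamma_a$-equivariant. Hence its base change to $L$ is $H$-stable, and Theorem~\ref{thm:descent} applies.

Let $F$ be a member of the collection on $X_L$, and let $k_F\subset L$ be the fixed field of its stabilizer. The linearization of $F$ is a descent datum for $L/k_F$. It is effective because $F$ has no negative self-extensions \cite[Th\'eor\`eme~3.2.4]{BBD}. Let $F'$ be the pushforward to $X$ of the descended object. Then $F'_L$ is the direct sum of the objects in the orbit of $F$. These are mutually orthogonal: a nonzero morphism of any degree between two of them would, by applying powers of an element of $H$, produce a cycle in an exceptional collection. So $\operatorname{End}(F')$ has dimension $[k_F:k]$. It contains $k_F$, and therefore equals $k_F$. The pushforward of $F$ to $X$ is a sum of copies of $F'$, so $F'$ is the member given by Theorem~\ref{thm:descent}. The last claim follows from additivity of $K$-theory.
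\end{proof}

\end{document}
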